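\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\newcommand{\myemph}[1]{\textbf{#1}}
\newcommand{\tensor}{\otimes}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\arr}{\mathbf{2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Representable intervals]{A short proof of the characterization
  of representable intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Warren's theorem that a
  strict interval in a symmetric monoidal closed category is
  representable exactly when it has injective boundaries, a meet and a
  join.  The first condition is the faithfulness of a comparison
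  functor, and we show that the other two are its fullness.  No theory
  of double categories or connections is needed.  We also show that,
  given a meet and a join, injectivity of boundaries reduces to one
  equation, which always holds in the cartesian case.
\end{abstract}
\maketitle

\section*{Introduction}

A natural transformation between functors $B\to A$ is a functor
$B\times\arr\to A$, and the composition of natural transformations
comes from a cocategory structure on the category $\arr$.  The same
description makes sense in any symmetric monoidal closed category $\EE$
with a \emph{strict interval} $I$, that is, a cocategory whose object of
coobjects is the tensor unit.  When the homotopies $B\tensor I\to A$
obey the interchange law they make $\EE$ a 2-category, and $I$ is called
\emph{representable} if this 2-category has cotensors with $\arr$.
Warren \cite[Theorem 2.10]{Warren:CRI} proved that $I$ is representable
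if and only if maps $B\tensor I\tensor I\to A$ are determined by their
boundaries and $I$ carries meet and join operations.

Warren's proof passes through double categories.  The meet and join
yield two families of squares, and injectivity of boundaries shows that
they satisfy the axioms for a connection.  A theorem of Brown and Mosa
\cite[Corollary 4.4]{BM} converts the connection into a morphism of
double categories, which is then seen to invert the boundary map.  The
cartesian case had been treated in Warren's thesis
\cite[Section 3.3]{Warren:PhD} (as we recall it, by assembling the
inverse directly from the meet and join).

The purpose of this note is to prove the theorem from the 2-category
axioms and the tensor-hom adjunction alone.  Representability says that
a certain bijective-on-objects functor
\begin{align*}
  \Phi\colon\EE(B,[I,A])\longrightarrow\EE(B,A)^{\arr}
\end{align*}
is full and faithful.  Faithfulness is injectivity of boundaries, so the
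only issue is fullness.  Every arrow of $\EE(B,A)^{\arr}$ factors
through its diagonal, and the two factors lie in the image of $\Phi$,
one because of the meet and the other because of the join.  Since no
inverse functor is constructed, there is no functoriality to verify, and
the connection axioms and the Brown--Mosa theorem drop out.  The
argument also separates the hypotheses: fullness is equivalent to the
existence of a meet and a join whether or not boundaries are injective.

We do not claim as new the idea of building squares from meets and
joins.  Placed side by side, our two preimages form the familiar filler
of a commutative square from the theory of connections, which is due to
Brown and Spencer \cite{BS}, Spencer \cite{Spencer} and Brown and Mosa
\cite{BM} (see also Higgins \cite{Higgins}).  The simplification is that
nothing need be known about this filler except its boundary.

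Section \ref{section:intervals} contains the definitions and Section
\ref{section:rep} the whole of the proof.  Section
\ref{section:consequences}, on which the proof does not depend, recovers
finite bicompleteness and the lattice laws.  It also replaces
injectivity of boundaries by a single equation, a refinement which we
have not seen in the literature.

\subsection*{Notation and conventions}

As in \cite{Warren:CRI}, $\EE$ is a finitely bicomplete symmetric
monoidal closed category with unit $U$ and symmetry $\tau$.  The right
adjoint of $-\tensor I$ is $[I,-]$, with evaluation
$\varepsilon\colon[I,A]\tensor I\to A$.  Associativity and unit
isomorphisms are suppressed.  The objects of an arrow category
$\mathcal{C}^{\arr}$ are the arrows of $\mathcal{C}$, and its arrows
$(u,v)\colon f\to g$ are the commutative diagrams
\begin{equation}\label{eq:square}
  \vcenter{\xymatrix{
    a\ar[r]^{u}\ar[d]_{f} & c\ar[d]^{g}\\
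    b\ar[r]_{v} & d.}}
\end{equation}
Background on 2-categories may be found in \cite{Kelly,KS}.

\section{Intervals}\label{section:intervals}

The notions in this section are those of \cite{Warren:CRI}.

\subsection{The induced 2-category}

A \myemph{(strict) interval} is an object $I$ with maps
\begin{align*}
  \bot,\top\colon U\to I,\qquad i\colon I\to U,\qquad
  \star\colon I\to I_{2}
\end{align*}
satisfying the duals of the axioms for a category object.  Here $I_{2}$
is the pushout which glues the end $\top$ of one copy of $I$ to the end
$\bot$ of a second.  In particular, $i\circ\bot=1_{U}=i\circ\top$.

Since $B\tensor-$ preserves pushouts, the maps $B\to A$ are the objects
of a category $\EE(B,A)$.  Its arrows, or \myemph{2-cells},
$f\colon a\Rightarrow b$ are the maps $f\colon B\tensor I\to A$ with
$f\circ(B\tensor\bot)=a$ and $f\circ(B\tensor\top)=b$.  Identities and
composites are
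\begin{align*}
  1_{a}=a\circ(B\tensor i),\qquad g\cdot f=[f,g]\circ(B\tensor\star).
\end{align*}
The \myemph{whiskerings} of $f$ by $h\colon A\to A'$ and by
$k\colon B'\to B$ are $h\circ f$ and
\begin{align*}
  f*k:=f\circ(k\tensor I).
\end{align*}
Both are functorial in $f$.  We adopt throughout the standing hypothesis
of Warren's theorem, namely that this structure makes $\EE$ a
2-category.  This means that the \myemph{interchange law}
\begin{equation}\label{eq:interchange}
  (\beta*k')\cdot(h\circ\alpha)=(h'\circ\alpha)\cdot(\beta*k)
\end{equation}
holds for $\alpha\colon k\Rightarrow k'$ in $\EE(B,C)$ and
$\beta\colon h\Rightarrow h'$ in $\EE(C,A)$, the common value being the
horizontal composite.

\subsection{Boundaries, meets and joins}

A \myemph{square} is a map $\theta\colon B\tensor I\tensor I\to A$, or
equivalently an arrow $\theta\colon u\Rightarrow v$ of
$\EE(B\tensor I,A)$.  We call $u$ its \myemph{top}, $v$ its
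\myemph{bottom}, and
\begin{align*}
  f=\theta*(B\tensor\bot),\qquad g=\theta*(B\tensor\top)
\end{align*}
its \myemph{left} and \myemph{right} edges.  These four maps
$B\tensor I\to A$ are arrows of $\EE(B,A)$, arranged as in
(\ref{eq:square}).  They form the \myemph{boundary} $\partial\theta$,
which we write as $(u,v)\colon f\to g$.  (That boundaries commute will
be part of Lemma \ref{lemma:phi}.)

\begin{definition}
  The interval $I$ has \myemph{injective boundaries} if, for all $A$ and
  $B$, any two squares $B\tensor I\tensor I\to A$ with the same boundary
  are equal.
\end{definition}

\begin{definition}\label{def:meet_join}
  A \myemph{meet} is a map $\wedge\colon I\tensor I\to I$ for which
  $\wedge$ and $\wedge\circ\tau$ are 2-cells
  $\bot\circ i\Rightarrow 1_{I}$.  A \myemph{join} is a map
  $\vee\colon I\tensor I\to I$ for which $\vee$ and $\vee\circ\tau$ are
  2-cells $1_{I}\Rightarrow\top\circ i$.
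\end{definition}

Write $\ell\colon\bot\Rightarrow\top$ for the identity map of $I$, viewed
as an arrow of $\EE(U,I)$.  Precomposition with $\tau$ exchanges top
with left and bottom with right.  Hence a meet and a join are precisely
squares with the respective boundaries
\begin{equation}\label{eq:meet_join}
  (1_{\bot},\ell)\colon 1_{\bot}\to\ell
  \qquad\text{and}\qquad
  (\ell,1_{\top})\colon\ell\to 1_{\top}.
\end{equation}

\section{Representability}\label{section:rep}

A 2-cell $\kappa\colon d_{0}\Rightarrow d_{1}$ in $\EE(C,A)$ determines,
for each $B$, a functor
$\Phi_{\kappa}\colon\EE(B,C)\to\EE(B,A)^{\arr}$.  It sends an object $x$
to $\kappa*x$ and an arrow $\varphi\colon x\Rightarrow y$ to
\begin{align*}
  (d_{0}\circ\varphi,\;d_{1}\circ\varphi)\colon\kappa*x\to\kappa*y,
\end{align*}
which commutes by (\ref{eq:interchange}).  The pair $(C,\kappa)$ is a
\myemph{cotensor} of $A$ with $\arr$ if $\Phi_{\kappa}$ is an
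isomorphism for every $B$.  This is the usual notion, since by the
Yoneda lemma every 2-natural transformation
$\EE(-,C)\to\EE(-,A)^{\arr}$ has the form $\Phi_{\kappa}$.

\begin{definition}
  The interval $I$ is \myemph{representable} if every object of $\EE$
  has a cotensor with $\arr$.
\end{definition}

\subsection{The comparison functor}

Evaluation $\varepsilon\colon[I,A]\tensor I\to A$ is a 2-cell
$d_{0}\Rightarrow d_{1}$ in $\EE([I,A],A)$.  We put
\begin{align*}
  \Phi:=\Phi_{\varepsilon}\colon\EE(B,[I,A])\longrightarrow\EE(B,A)^{\arr}.
\end{align*}

\begin{lemma}\label{lemma:phi}
  The functors $\Phi$ have the following properties.
  \begin{enumerate}
  \item Each $\Phi$ is bijective on objects.  Transposition identifies
    the arrows of $\EE(B,[I,A])$ with the squares
    $B\tensor I\tensor I\to A$, and $\Phi$ sends a square to its
    boundary.
  \item $I$ is representable if and only if every $\Phi$ is full and
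    faithful.
  \end{enumerate}
  \begin{proof}
    (1) On objects $\Phi$ is the transposition bijection
    $x\mapsto\varepsilon\circ(x\tensor I)$.  Transposition likewise
    matches the maps $\varphi\colon B\tensor I\to[I,A]$ with the squares
    $\theta=\varepsilon\circ(\varphi\tensor I)$.  If
    $\varphi\colon x\Rightarrow y$, then the top and left edges of
    $\theta$ are
    \begin{align*}
      \varepsilon\circ(\varphi\tensor\bot)=d_{0}\circ\varphi
      \qquad\text{and}\qquad
      \varepsilon\circ(x\tensor I)=\varepsilon*x.
    \end{align*}
    With $\top$ in place of $\bot$, the bottom and right edges are
    $d_{1}\circ\varphi$ and $\varepsilon*y$.  Thus
    $\partial\theta=\Phi(\varphi)$.

    (2) If every $\Phi$ is full and faithful, then by (1) every $\Phi$
    is an isomorphism, so $([I,A],\varepsilon)$ is a cotensor.
    Conversely, let $(C,\kappa)$ be a cotensor of $A$.  On objects
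    $\Phi_{\kappa}$ is $x\mapsto\kappa\circ(x\tensor I)$, and the
    bijectivity of this map for all $B$ is the universal property of
    $([I,A],\varepsilon)$.  Hence $\varepsilon=\kappa*k$ for an
    isomorphism $k\colon[I,A]\to C$, and
    $\Phi=\Phi_{\kappa}\circ\EE(B,k)$ is an isomorphism.
  \end{proof}
\end{lemma}

\subsection{The characterization}

The next proposition is the heart of the proof.  It makes no use of
injective boundaries.

\begin{proposition}\label{prop:full}
  Every $\Phi$ is full if and only if $I$ has a meet and a join.
  \begin{proof}
    By Lemma \ref{lemma:phi}(1), $\Phi$ is full just when every arrow of
    $\EE(B,A)^{\arr}$ is a boundary.  Applied to the two arrows
    (\ref{eq:meet_join}) of $\EE(U,I)^{\arr}$, this gives a meet and a
    join.

    Conversely, suppose $\wedge$ and $\vee$ are given.  By
    $i\circ\bot=1_{U}=i\circ\top$ and (\ref{eq:meet_join}), each
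    $p\colon x\Rightarrow y$ in $\EE(B,A)$ yields squares
    \begin{align*}
      p^{\circ}&:=p\circ(B\tensor i\tensor I)
        &&\text{with boundary}\quad(1_{x},1_{y})\colon p\to p,\\
      p^{\wedge}&:=p\circ(B\tensor\wedge)
        &&\text{with boundary}\quad(1_{x},p)\colon 1_{x}\to p,\\
      p^{\vee}&:=p\circ(B\tensor\vee)
        &&\text{with boundary}\quad(p,1_{y})\colon p\to 1_{y}.
    \end{align*}
    An arrow $(u,v)\colon f\to g$ as in (\ref{eq:square}) factors
    through its diagonal:
    \begin{equation}\label{eq:factor}
      f\xrightarrow{\;(1_{a},v)\;}v\cdot f=g\cdot u
      \xrightarrow{\;(u,1_{d})\;}g.
    \end{equation}
    Form the composites $v^{\wedge}\cdot f^{\circ}$ and
    $g^{\circ}\cdot u^{\vee}$ in $\EE(B\tensor I,A)$:
    \[
      \xymatrix@C=3pc{
        a\ar[r]^{1_{a}}\ar[d]_{f}\ar@{}[dr]|{f^{\circ}} & a\ar[d]^{f} & &
        a\ar[r]^{u}\ar[d]_{u}\ar@{}[dr]|{u^{\vee}} & c\ar[d]^{1_{c}}\\
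        b\ar[r]|{\,1_{b}\,}\ar[d]_{1_{b}}\ar@{}[dr]|{v^{\wedge}} & b\ar[d]^{v} & &
        c\ar[r]|{\,1_{c}\,}\ar[d]_{g}\ar@{}[dr]|{g^{\circ}} & c\ar[d]^{g}\\
        b\ar[r]_{v} & d & & d\ar[r]_{1_{d}} & d.}
    \]
    Left and right edges are whiskerings, so they compose as drawn.
    The boundaries of these two squares are therefore the two arrows in
    (\ref{eq:factor}).  Since $\Phi$ is injective on objects, its image
    is closed under composition, and so contains $(u,v)$.
  \end{proof}
\end{proposition}

\begin{theorem}[Warren]\label{theorem:main}
  The interval $I$ is representable if and only if it has injective
  boundaries, a meet and a join.
  \begin{proof}
    By Lemma \ref{lemma:phi}(2), representability means that every
    $\Phi$ is faithful and full.  By Lemma \ref{lemma:phi}(1),
    faithfulness is injectivity of boundaries.  By Proposition
    \ref{prop:full}, fullness is the existence of a meet and a join.
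  \end{proof}
\end{theorem}

\section{Consequences}\label{section:consequences}

\subsection{Bicompleteness and the lattice laws}

Two further facts accompany the theorem in \cite{Warren:CRI}, and we
include proofs for completeness.  A 2-category is \myemph{finitely
bicomplete} if it has finite conical limits and colimits, and cotensors
and tensors with $\arr$.

\begin{corollary}
  The 2-category $\EE$ is finitely bicomplete if and only if $I$ has
  injective boundaries, a meet and a join.
  \begin{proof}
    By Theorem \ref{theorem:main} we need only supply conical
    (co)limits and tensors when $I$ is representable.  The objects and
    arrows of $\EE(B,A)$ are the maps into $A$ from $B$ and from
    $B\tensor I$.  Both sets take limits in $A$, and colimits in $B$, to
    limits.  So ordinary (co)limits in $\EE$ are conical ones.

    The identity map of $B\tensor I$ is a 2-cell
    $B\tensor\bot\Rightarrow B\tensor\top$.  The functor
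    $\EE(B\tensor I,A)\to\EE(B,A)^{\arr}$ which it induces is the
    identity on objects, and sends a square with boundary
    $(u,v)\colon f\to g$ to $(f,g)\colon u\to v$.  By Lemma
    \ref{lemma:phi} it is bijective on arrows.  Thus $B\tensor I$ is the
    tensor of $B$ with $\arr$.
  \end{proof}
\end{corollary}

In the lattice laws below, a variable is omitted by means of $i$ and
repeated by means of the diagonal
$\Delta:=[\bot\tensor I,I\tensor\top]\circ\star$.

\begin{corollary}
  The meet and join of a representable interval are unique, and they
  satisfy the associative, commutative, idempotent, absorption and
  distributive laws.
  \begin{proof}
    Uniqueness follows from injective boundaries.  For $n\geq 2$, a map
    $I^{\tensor n}\to I$ is a square with $B=I^{\tensor(n-2)}$, and so
    is determined by its four edges.  By induction on $n$, it suffices
    to check each law with all variables but one set to $\bot$ or
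    $\top$.

    For $\theta\colon I\tensor I\to I$, the map $\theta\circ\Delta$ is
    the left edge of $\theta$ followed by its bottom edge.  It therefore
    equals $1_{I}$ when $\theta$ is $\wedge$, $\vee$, $i\tensor I$ or
    $I\tensor i$.  Also $\Delta\circ t=t\tensor t$ for $t=\bot,\top$.
    These equations and (\ref{eq:meet_join}) evaluate each side of a law
    in one remaining variable $x$ to $\bot\circ i$, $1_{I}$ or
    $\top\circ i$, by the rules for minimum and maximum in the chain
    $\bot<x<\top$.  That chain is a distributive lattice, so the two
    sides agree.
  \end{proof}
\end{corollary}

\subsection{Injective boundaries as an equation}

The first condition of Theorem \ref{theorem:main} refers to all objects
of $\EE$.  In the presence of the other two it can be tested on a single
pair of squares.

\begin{proposition}\label{prop:equation}
  Suppose $I$ has a meet $\wedge$ and a join $\vee$.  Then $I$ has
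  injective boundaries if and only if $i\circ\wedge=i\tensor i$.
  \begin{proof}
    All edges of the squares $i\circ\wedge$ and $i\tensor i$ equal $i$,
    so the equation is necessary.  Assume that it holds, and let
    $\theta$ have boundary $(u,v)\colon f\to g$ as in (\ref{eq:square}).
    Apply (\ref{eq:interchange}) to $\beta=\theta$ and to
    $\alpha=B\tensor\wedge$, which is a 2-cell from
    $B\tensor(\bot\circ i)$ to the identity map of $B\tensor I$.  This
    gives
    \begin{equation}\label{eq:fold}
      \theta\cdot u^{\wedge}=v^{\wedge}\cdot f^{\circ}.
    \end{equation}
    If $u=1_{a}$, then $u^{\wedge}=a\circ(B\tensor i\tensor i)$ is an
    identity arrow of $\EE(B\tensor I,A)$, whence
    $\theta=v^{\wedge}\cdot f^{\circ}$.  So a square whose top is an
    identity is determined by its boundary.  Precomposing with
    $B\tensor\tau$, we see that the same holds for a square whose left
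    edge is an identity.

    When the right edge of $\chi$ is the left edge of $\psi$, put
    $\chi\mid\psi:=[\chi,\psi]\circ(B\tensor\star\tensor I)$.  This is
    composition in $\EE(B\tensor I,A)$ with the two factors $I$
    exchanged.  Hence it composes tops and bottoms, and its identities
    are the squares $p^{\circ}$.  For four squares which fit together in
    a grid we have
    \begin{align*}
      (\chi'\mid\psi')\cdot(\chi\mid\psi)
      =(\chi'\cdot\chi)\mid(\psi'\cdot\psi),
    \end{align*}
    because each side is $B\tensor\star\tensor\star$ followed by the map
    $B\tensor I_{2}\tensor I_{2}\to A$ which the four squares induce.

    Now let $u$ be arbitrary.  The square $u^{\wedge}\mid u^{\vee}$ has
    boundary $(u,u)\colon 1_{a}\to 1_{c}$, as does the identity arrow on
    the object $u$ of $\EE(B\tensor I,A)$.  Their left edge is an
    identity, so they are equal.  Using (\ref{eq:fold}), we obtain
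    \begin{align*}
      \theta=(\theta\mid g^{\circ})\cdot(u^{\wedge}\mid u^{\vee})
      =(\theta\cdot u^{\wedge})\mid(g^{\circ}\cdot u^{\vee})
      =(v^{\wedge}\cdot f^{\circ})\mid(g^{\circ}\cdot u^{\vee}),
    \end{align*}
    and the last expression depends only on $\partial\theta$.
  \end{proof}
\end{proposition}

\begin{remark}
  The final calculation is a version of the folding arguments used for
  connections (cf.~\cite{BM,Higgins}).  In that theory the cancellation
  of $u^{\wedge}$ against $u^{\vee}$ is an axiom, whereas here it is
  deduced from the interchange law and the equation
  $i\circ\wedge=i\tensor i$.
\end{remark}

\begin{corollary}
  The interval $I$ is representable if and only if it has a meet and a
  join with $i\circ\wedge=i\tensor i$.  When $U$ is terminal, and in
  particular when $\EE$ is cartesian, $I$ is representable if and only
  if it has a meet and a join.
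  \begin{proof}
    Combine Theorem \ref{theorem:main} with Proposition
    \ref{prop:equation}, and note that the two sides of the equation are
    parallel maps into $U$.
  \end{proof}
\end{corollary}

\end{document}
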